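\documentclass[reprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\T}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Finite Entanglement Entropy of a Cold Black Hole without Replica Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic correction drives the entropy of a near-extremal black hole to minus infinity at low temperature. Wen proposed an ansatz to remove such a divergence, and wormholes have since been shown to remove it for integer R\'enyi indices in the unitary class. We derive the von Neumann entropy, weighted by the norm of the state, from amplitudes with an integer number of boundaries and fixed total length. In any ensemble with finite amplitudes, the partial sums over the number of boundaries are alternately upper and lower bounds. In the Airy limit the series is Borel summable to the exact answer at every temperature, and it also determines the quenched entropy. We obtain the low temperature law, with its constant, for every real R\'enyi index and all three Dyson classes, including those proposed for spinning BTZ microstates. This law has a transition at index two, so it cannot be found by continuing the integer results.
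\end{abstract}

\maketitle

\section{Introduction}

The one-loop entropy of a near-extremal black hole behaves as $S_0-\frac32\ln\beta$ at large inverse temperature $\beta$ \cite{SW,GMT}. It is unbounded below, although it should be the entanglement entropy
\begin{equation}
S=(1-\beta\partial_\beta)\ln Z(\beta)\geq0
\end{equation}
of the thermofield double. For the analogous divergence of the nonrotating BTZ black hole, Wen \cite{Wen} suggested the finite expression
\begin{equation}\label{wen}
S'=\frac{\pi r_+}{2G}-c\ln\Big[\frac1D+\frac{2\pi l_p}{\beta}\Big].
\end{equation}
Its form was chosen by analogy with local quenches, and the constant $D$ depends on the assumed final stage of the black hole.

The problem can now be posed precisely. Near extremality, the gravitational path integral computes ensemble averages $\av{Z(\beta_1)\cdots Z(\beta_k)}$ \cite{SSS,MT,CJ}. Two nonnegative averages of the entropy have been studied. The quenched entropy is $S_Q=\av S$. The semi-quenched entropies of Antonini, Iliesiu, Rath and Tran \cite{AIRT,AIRT2} are
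\begin{equation}\label{Sn}
S_n=\frac1{n-1}\ln\frac{\av{Z(\beta)^n}}{\av{Z(n\beta)}},\qquad S_1=\frac{\av{ZS}}{\av Z}.
\end{equation}
Thus $S_1$ is the von Neumann entropy averaged with the squared norm $Z$ of the state that the path integral prepares.

Starting from the eigenvalue distribution, Janssen and Mirbabayi \cite{JM} found $S_Q\propto\beta^{-\nu-1}$ for Dyson index $\nu$, with the coefficient for $\nu=2$, and Johnson studied $S_Q$ numerically \cite{Johnson}. Less is known starting from the gravitational amplitudes, because their continuation in the number of boundaries is ambiguous \cite{EFM}. Okuyama \cite{Okuyama} expressed $\av{\ln Z}$ through $\av{e^{-vZ}}$, whose expansion in boundaries diverges, and evaluated it in approximations. The instanton of \cite{HC} fails in the quenched limit \cite{AIRT}. The closest work to ours is \cite{AIRT}. For $\nu=2$ it gives $S_2$ in closed form and shows that $S_n\to0$ for integer $n\geq2$. It does not evaluate $S_1$, and it notes that no general gravitational method for $S_Q$ is available.

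In this letter we compute the non-integer moments in (\ref{Sn}) by keeping the total boundary length fixed and sharing it among $k$ boundaries of complex length. Table \ref{tab} compares the outcome with \cite{AIRT}.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c}
 & Ref.~\cite{AIRT} & this letter\\ \hline
index $n$ & integer $n\geq2$ & every real $n>0$\\ \hline
Dyson class & $\nu=2$ & $\nu=1,2,4$\\ \hline
$S_1$ and $S_Q$ from amplitudes & not obtained & exact, at every $\beta$\\ \hline
low temperature law with constant & $n=2$ & every $n$, including $n=1$\\ \hline
\end{tabular}
\end{center}
\caption{\label{tab}Results for the entropies in the Airy limit.}
\end{table}

Two ingredients are borrowed. Contour integrals over complex replica numbers were used for the random energy model by Derrida and Mottishaw \cite{DM}. Das and Tsai \cite{DT} obtained fractional moments of the stochastic heat equation from a Fredholm expansion, and the exponent $n^3/16$ that we find for $\nu=2$ appears there as a bound on a remainder. To our knowledge the two-sided bounds, the Borel formula and the sharp laws below are new.

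Section II derives the exact entropy, and Section III takes its low temperature limit. The two Appendices prove the estimates on random matrix spectra that these sections use.

\section{Black hole microstates and the exact finite entropy}

Let $\{E_i\}$ be a random nonempty discrete spectrum. We assume only that $\av{Z(\beta)^m}<\infty$ for all $\beta>0$ and all positive integers $m$. Write $w_i=e^{-\beta E_i}$ and $z(\beta)=\av{Z(\beta)}$, and set
\begin{equation}
\T_n=\frac{\av{Z(\beta)^n}-z(n\beta)}{n-1},\qquad \T_1=\av{ZS}.
\end{equation}
Then
\begin{equation}\label{ST}
S_n=\frac1{n-1}\ln\Big[1+(n-1)\frac{\T_n}{z(n\beta)}\Big],\qquad S_1=\frac{\T_1}{z(\beta)}.
\end{equation}

Our input is the amplitude of $k$ distinct levels,
\begin{equation}\label{W}
W_k(\beta_1,\dots,\beta_k)=\Big\langle\sum_{i_1,\dots,i_k\ {\rm distinct}}e^{-\sum_a\beta_aE_{i_a}}\Big\rangle
=\sum_{\pi}\Big\langle\prod_{P\in\pi}(-1)^{|P|-1}(|P|-1)!\;Z\Big(\sum_{a\in P}\beta_a\Big)\Big\rangle,
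\end{equation}
where ${\rm Re}\,\beta_a>0$. The second form is M\"obius inversion over the partitions $\pi$ of $\{1,\dots,k\}$. It shows that $W_k$ is a finite combination of ordinary amplitudes with at most $k$ boundaries. For $0<n<2$ and $k\geq2$ define
\begin{equation}\label{Ak}
A_k=\frac{n}{k!\,\Gamma(2-n)}\int_{\mathbb R^{k-1}}\frac{d\omega_1\cdots d\omega_{k-1}}{(2\pi)^{k-1}}\prod_{a=1}^k\frac{\Gamma(1-s_a)}{s_a}\;W_k(s_1\beta,\dots,s_k\beta),
\end{equation}
where $s_a=n/k+i\omega_a$ and $\omega_k=-\omega_1-\dots-\omega_{k-1}$. The total length is $n\beta$ for every $k$.

\begin{theorem}\label{t1}
Let $0<n<2$ and $\beta>0$. Then
\begin{equation}\label{holder}
0\leq A_k\leq C_{k,n}\,W_k\Big(\frac{n\beta}k,\dots,\frac{n\beta}k\Big),\qquad
C_{k,n}=\frac{n}{k!\,\Gamma(2-n)}\int_0^\infty\frac{(1-e^{-v})^k}{v^{1+n}}dv,
\end{equation}
and for every $m\geq1$
\begin{equation}\label{env}
\sum_{k=2}^{2m+1}(-1)^kA_k\;\leq\;\T_n\;\leq\;\sum_{k=2}^{2m}(-1)^kA_k.
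\end{equation}
If $\sum_kA_k\lambda^k/k!$ converges for all $\lambda>0$, then
\begin{equation}\label{borel}
\T_n=\int_0^\infty d\lambda\,e^{-\lambda}\sum_{k=2}^\infty\frac{(-\lambda)^k}{k!}A_k.
\end{equation}
\end{theorem}

\begin{proof}
Fix a spectrum and let
\[
f(v)=e^{-vZ}-1+\sum_i(1-e^{-vw_i}).
\]
Then $f(0)=0$ and $f'(v)=\sum_iw_i(e^{-vw_i}-e^{-vZ})\geq0$. Tonelli's theorem gives $n\int_0^\infty v^{-1-n}f\,dv=\int_0^\infty v^{-n}f'\,dv$. Integrating term by term,
\begin{equation}\label{frac}
\frac{n}{\Gamma(2-n)}\int_0^\infty\frac{f(v)}{v^{1+n}}dv=\sum_iw_i\frac{Z^{n-1}-w_i^{n-1}}{n-1}=\frac{Z(\beta)^n-Z(n\beta)}{n-1}.
\end{equation}
At $n=1$ the right side is $\sum_iw_i\ln(Z/w_i)=ZS$.

Now mark each level independently with probability $u_i=1-e^{-vw_i}$. The number $N$ of marked levels is finite, since $\sum_iu_i\leq vZ$. No level is marked with probability $e^{-vZ}$, so $f(v)$ is the mean of $\max(N-1,0)$. For $N\geq2$ put
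\[
p_N=\frac n{\Gamma(2-n)}\int_0^\infty\frac{dv}{v^{1+n}}\,{\rm Prob}_v(N)\geq0,
\]
where the probability includes the ensemble average. We claim that
\begin{equation}\label{pN}
\T_n=\sum_{N\geq2}(N-1)\,p_N,\qquad A_k=\sum_{N\geq2}\binom Nk p_N.
\end{equation}

The first identity is the average of (\ref{frac}). For the second, the mean of $\binom Nk$ over markings is $\frac1{k!}\sum u_{i_1}\cdots u_{i_k}$, summed over distinct indices. For $0<{\rm Re}\,s<1$ we have
\[
\int_0^\infty(1-e^{-vw})\,v^{-1-s}dv=\frac{\Gamma(1-s)}s\,w^s.
\]
The convolution theorem in the variable $\ln v$ therefore gives
\begin{equation}\label{mellin}
\int_0^\infty\frac{dv}{v^{1+n}}\prod_{a=1}^k(1-e^{-vw_a})=\int\frac{d^{k-1}\omega}{(2\pi)^{k-1}}\prod_{a=1}^k\frac{\Gamma(1-s_a)}{s_a}\,w_a^{s_a}.
\end{equation}
The gamma functions decay exponentially, $|w_a^{s_a}|=w_a^{n/k}$, and $\av{Z(n\beta/k)^k}$ is finite. We may thus sum and average under the integral, which proves (\ref{pN}). H\"older's inequality applied to the left side of (\ref{mellin}) gives (\ref{holder}).

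The bounds (\ref{env}) follow from (\ref{pN}) and Bonferroni's identity
\[
\sum_{k=2}^K(-1)^k\binom Nk=N-1+(-1)^K\binom{N-1}K.
\]

Under the last hypothesis the sums over $k$ and $N$ converge absolutely and can be exchanged:
\[
\sum_{k\geq2}\frac{(-\lambda)^k}{k!}A_k=\sum_{N\geq2}p_N\big[L_N(\lambda)-1+N\lambda\big],
\]
where $L_N$ is the Laguerre polynomial. Szeg\H{o}'s inequality states that $|L_N(\lambda)|\leq e^{\lambda/2}$ for $\lambda\geq0$ \cite{Szego}. Also $\sum Np_N\leq2\T_n\leq2A_2<\infty$. Hence we can integrate against $e^{-\lambda}$ term by term. Since $\int_0^\infty e^{-\lambda}L_N\,d\lambda=0$ for $N\geq1$, the result is $\sum(N-1)p_N=\T_n$.
\end{proof}

At $n=1$ the alternating signs have an information theoretic meaning. By (\ref{frac}), a set $I$ of $k$ levels contributes $\sum_{J\subseteq I}(-1)^{|J|}Z_JS_J\geq0$ to $A_k$, where $Z_J$ and $S_J$ refer to the spectrum $J$. This is a counterpart, for microstates, of the multipartite information of emitted quanta discussed in \cite{Wen}.

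The first term is an integral of the spectral form factor minus its plateau. For $n=1$, (\ref{Ak}) reads
\begin{equation}\label{sff}
A_2=\int_{-\infty}^\infty d\omega\,\frac{\big\langle|Z(\frac\beta2+i\omega\beta)|^2\big\rangle-z(\beta)}{(1+4\omega^2)\cosh\pi\omega},
\end{equation}
and (\ref{holder}) and (\ref{env}) give
\begin{equation}\label{err}
0\leq A_2-\av{ZS}\leq\tfrac12\ln\tfrac43\;W_3\big(\tfrac\beta3,\tfrac\beta3,\tfrac\beta3\big).
\end{equation}
These relations hold at every temperature and at finite $S_0$, in any completion by an ensemble with finite amplitudes.

We now specialize to the Airy limit, in which $S_0\to\infty$ with $\beta e^{-2S_0/3}$ fixed. The points $x_i=-E_i$ then form the soft edge process of Dyson index $\nu$. We choose the unit of energy so that the mean density tends to $\sqrt E/\pi$. Oriented JT gravity has $\nu=2$ \cite{SSS}. Near-extremal BTZ primaries of fixed large spin are described by such an edge \cite{MT,CJ}, and it has been argued that $\nu=1$ for bosonic and $\nu=4$ for fermionic states \cite{Yan}. For $\nu=4$ we count each Kramers pair once. Counting both partners adds $\ln2$ to every entropy.

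\begin{theorem}\label{t2}
For $\nu=1,2,4$, every $\beta>0$ and every $0<n<2$, there is a constant $C$ such that $A_k\leq C^kk^{k/2}$. Hence (\ref{borel}) holds, although $\sum_kt^kA_k$ diverges for every $t>0$. The quenched entropy is
\begin{equation}\label{quenched}
S_Q=(1-\beta\partial_\beta)\lim_{n\downarrow0}\frac1n\ln\big[z(n\beta)+(n-1)\T_n\big].
\end{equation}
\end{theorem}

The statements about $A_k$ are proved in Appendix A. For (\ref{quenched}), the bracket equals $\av{Z^n}$. Let $x_1$ be the largest point, which has a Tracy--Widom law. Since $\beta x_1\leq\ln Z\leq Z$, the variable $\ln Z$ is integrable, and the limit is $\av{\ln Z}$. Convexity of $\ln Z$ in $\beta$ allows differentiation under the average.

Equations (\ref{Ak}), (\ref{borel}) and (\ref{quenched}) form a prescription with no ambiguity. The number of boundaries is always an integer, and every sum and integral converges in the order written.

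The exact entropy also reproduces the logarithmic correction. Jensen's inequality, used twice, gives
\begin{equation}\label{jensen}
0\leq S_1-(1-\beta\partial_\beta)\ln z=\frac{\av{Z\ln(Z/z)}}{z}\leq\ln\frac{\av{Z^2}}{z^2}.
\end{equation}
Appendix A shows that as $\beta\to0$ in Airy units, $z\sim\beta^{-3/2}/2\sqrt\pi$ while the variance of $Z$ stays bounded. Since $z'$ is monotone, this asymptotic form may be differentiated. For all three classes we get
\begin{equation}\label{high}
S_1=-\tfrac32\ln\beta+\tfrac32-\ln(2\sqrt\pi)+o(1),\qquad\beta\to0.
\end{equation}

\section{Nonperturbative entropy at low Hawking temperature}

Define
\begin{equation}
j_n(u)=\frac{(2\cosh\frac u2)^n-2\cosh\frac{nu}2}{n-1},\qquad I_\nu(n)=\int_{-\infty}^\infty|u|^\nu j_n(u)\,du,
\end{equation}
with the limit understood at $n=1$. For $0<n<2$ the function $j_n$ is positive and decays exponentially. Let $c_1=1/(4\sqrt\pi)$, $c_2=1/(8\pi)$ and $c_4=1/(128\pi)$.

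\begin{theorem}\label{t3}
Let $\nu=1,2,4$ and fix $n>0$. As $\beta\to\infty$,
\begin{align}
S_n&\sim\frac{8^\nu c_\nu}{16}\,I_\nu(n)\,\beta^{-\nu-1}\Big(\frac{n\beta}\nu\Big)^{1-7\nu/2}e^{-n^3\beta^3/4\nu^2},&&0<n<2,\label{low1}\\
S_2&\sim\frac{\Gamma(\frac{\nu+1}2)}{\sqrt\pi}\Big(\frac{\nu^2}{2\beta^3}\Big)^{\nu/2}\frac{z(\beta)^2}{z(2\beta)},\label{low2}\\
S_n&\sim\frac n{n-1}\Big(\frac{n-2}n\Big)^\nu\,\frac{z((n-1)\beta)\,z(\beta)}{z(n\beta)},&&n>2,\label{low3}
\end{align}
where
\begin{equation}\label{zas}
z(b)\sim2\sqrt{\pi/\nu}\;c_\nu\,(b/\nu)^{3(1-\nu)/2}\,e^{b^3/3\nu^2},\qquad b\to\infty.
\end{equation}
For $0<n<2$, the two-boundary term $A_2$ equals $\T_n$ up to a relative error of at most $e^{-5n^3\beta^3/108\nu^2}$ times a power of $\beta$.
\end{theorem}

The proof uses the following facts about the correlation functions $\rho_k$ of the points $x_i$. They are derived in Appendix B. Part (ii) is well known \cite{Forrester}.

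\begin{lemma}\label{lem}
(i) There are constants $C_k$ and $M$ such that, with $x^+=\max(x,0)$,
\[
\rho_k(x_1,\dots,x_k)\leq C_k\prod_a(1+|x_a|)^Me^{-\frac23\nu(x_a^+)^{3/2}}.
\]
(ii) As $x\to\infty$, $\rho_1(x)\sim c_\nu x^{1/2-3\nu/4}e^{-\frac23\nu x^{3/2}}$.

(iii) As $x,y\to\infty$ with $x/y$ bounded above and away from zero,
\[
\rho_2(x,y)=(1+o(1))\,\rho_1(x)\rho_1(y)\,|\theta|^\nu,\qquad\theta=\frac{\sqrt y-\sqrt x}{\sqrt y+\sqrt x}.
\]
The error is uniform, including near $x=y$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t3}]
The concave function $bx-\frac23\nu(x^+)^{3/2}$ has its maximum $b^3/3\nu^2$ at $X=(b/\nu)^2$. Its second derivative there is $-1/\sigma^2$, with $\sigma^2=2b/\nu^2$. Laplace's method with (i) and (ii) gives (\ref{zas}).

It also shows that, in the variable $(x-X)/\sigma$, the probability density $e^{bx}\rho_1(x)/z(b)$ tends locally uniformly to the standard Gaussian. On the window $X/2\leq x\leq2X$ it is bounded by a fixed Gaussian. By (i), configurations with a point outside its window contribute a relative amount $O(e^{-c\beta^3})$ to each two-point integral below. Finally, (i) gives, for $b_a\geq1$,
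\begin{equation}\label{Wb}
W_k(b_1,\dots,b_k)\leq C\prod_ab_a^{M'}e^{b_a^3/3\nu^2}.
\end{equation}

\emph{The case $0<n<2$.} Applying (\ref{frac}) to a pair of levels gives
\[
A_2=\frac12\iint\rho_2(x,y)\,e^{b(x+y)}j_n(\beta(y-x))\,dx\,dy,\qquad b=\frac{n\beta}2.
\]
Put $y=x+u/\beta$, so that $\theta=u/[\beta(\sqrt x+\sqrt y)^2]$. Since $\beta\sigma\to\infty$, the two Gaussians are evaluated at the same limiting point. By (iii), the normalized integrand is dominated by a Gaussian in $(x-X)/\sigma$ times $|u|^\nu j_n(u)$. Dominated convergence yields
\begin{equation}\label{A2}
A_2\sim\frac{z(b)^2}{2\sqrt{4\pi\sigma^2}}\;\frac{I_\nu(n)}{\beta\,(4X\beta)^\nu}.
\end{equation}
Up to a power of $\beta$ this is $e^{n^3\beta^3/12\nu^2}$. By (\ref{holder}) and (\ref{Wb}), $A_3$ is at most $e^{n^3\beta^3/27\nu^2}$ times a power. The inequality $A_2-A_3\leq\T_n\leq A_2$ now gives the stated relative error. Inserting (\ref{A2}) and (\ref{zas}) into (\ref{ST}) gives (\ref{low1}).

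\emph{The case $n=2$.} Here $\T_2=W_2(\beta,\beta)$ exactly. With $b=\beta$, the difference $y-x$ is asymptotically Gaussian with variance $2\sigma^2$, and $\theta\simeq(y-x)/4X$. Therefore
\[
\T_2\sim z(\beta)^2\,(4X)^{-\nu}(4\sigma^2)^{\nu/2}\,\Gamma(\tfrac{\nu+1}2)/\sqrt\pi,
\]
which gives (\ref{low2}).

\emph{The case $n>2$.} Order the weights as $w_1\geq w_2\geq\cdots$ and put $V=Z-w_1$. Taylor's theorem for $(w_1+V)^n$ gives
\[
\Big|Z^n-\sum_iw_i^n-n\sum_{i\neq j}w_i^{n-1}w_j\Big|\leq C\sum_{r\in\{2,\,n-1,\,n\}}w_1^{n-r}V^r.
\]
The average of the sum over $i\neq j$ is $W_2((n-1)\beta,\beta)$. Its two saddle points have $\sqrt{x/y}=n-1$, so by (iii) it is asymptotic to $(\frac{n-2}n)^\nu z((n-1)\beta)z(\beta)$.

To bound the remainder, use $V\leq w_2^{1-1/\beta}Z(1)$ for $\beta\geq1$, and let $r'=\min(r,n/2)>1$. Then
\[
w_1^{n-r}V^r\leq w_1^{n-r'}w_2^{r'-r/\beta}Z(1)^r.
\]
All moments of $Z(1)$ are finite. For any $p>1$, H\"older's inequality and (\ref{Wb}) bound the average by
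\[
\exp\Big[\frac{p^2\beta^3}{3\nu^2}\big((n-r')^3+r'^3\big)+O(\beta^2)\Big].
\]
Since $1<r'\leq n/2$, we have $(n-r')^3+r'^3<(n-1)^3+1$. For $p$ close to $1$ the remainder is thus exponentially smaller than the main term. This proves (\ref{low3}).
\end{proof}

At $n=1$ the constants can be evaluated. For $u>0$ we have $j_1(u)=ue^{-u/2}+2\cosh\frac u2\,\ln(1+e^{-u})$. Expanding the logarithm gives $I_1(1)=16(2\mathcal G+\ln2)$, where $\mathcal G$ is Catalan's constant. By (\ref{mellin}), the Fourier transform of $j_1$ is $4\pi/[(1+4\omega^2)\cosh\pi\omega]$. Its derivatives at zero give $I_2(1)$ and $I_4(1)$. The von Neumann entropy of the cold black hole is therefore
\begin{equation}\label{vN}
S_1\sim\begin{cases}
\dfrac{2(2\mathcal G+\ln2)}{\sqrt\pi}\;\beta^{-9/2}\,e^{-\beta^3/4},&\nu=1,\\[2mm]
128\,(8+\pi^2)\;\beta^{-9}\,e^{-\beta^3/16},&\nu=2,\\[1mm]
2^{29}\,(384+48\pi^2+5\pi^4)\;\beta^{-18}\,e^{-\beta^3/64},&\nu=4.
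\end{cases}
\end{equation}

For $\nu=2$ there is an explicit formula with an error bound at every $\beta$. The one- and two-boundary amplitudes are \cite{Okounkov,OS}
\begin{equation}\label{gue}
z(\beta)=\frac{e^{\beta^3/12}}{2\sqrt\pi\,\beta^{3/2}},\qquad
\av{Z(\beta_1)Z(\beta_2)}_c=z(\beta_1+\beta_2)\,{\rm erf}\Big(\tfrac12\sqrt{\beta_1\beta_2(\beta_1+\beta_2)}\Big).
\end{equation}
With $\xi=\frac14\sqrt{(1+4\omega^2)\beta^3}$, the ratio $R=A_2/z$ becomes
\begin{equation}\label{R}
R(\beta)=\int_{-\infty}^\infty\frac{d\omega}{(1+4\omega^2)\cosh\pi\omega}\left[\frac{e^{-\xi^2}}{(1+4\omega^2)\sqrt\pi\,\xi}-{\rm erfc}\,\xi\right].
\end{equation}
Hadamard's inequality gives $W_3(\frac\beta3,\frac\beta3,\frac\beta3)\leq z(\beta/3)^3$, so (\ref{err}) becomes
\begin{equation}
0\leq R(\beta)-S_1\leq\frac{81\sqrt3\,\ln(4/3)}{8\pi\beta^3}\,e^{-2\beta^3/27}.
\end{equation}

Two checks are available for $\nu=2$. Expanding (\ref{R}) about $\omega=0$ at large $\beta$ reproduces the constant $128(8+\pi^2)$ without using Lemma \ref{lem}. Equation (\ref{low2}) gives $S_2\sim\sqrt{2/\pi}\,\beta^{-9/2}e^{-\beta^3/2}$, which is the result of \cite{AIRT} in our units.

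Theorem \ref{t3} implies
\begin{equation}\label{rate}
-\lim_{\beta\to\infty}\frac{\nu^2\ln S_n}{\beta^3}=\begin{cases}n^3/4,&0<n\leq2,\\ n(n-1),&n\geq2.\end{cases}
\end{equation}
The second derivative in $n$ jumps at $n=2$. Above that value, two separated eigenvalues carry the lengths $(n-1)\beta$ and $\beta$, in line with the two-eigenvalue instanton of \cite{AIRT}. Below it, they stay within a distance of order $1/\beta$ and share the length equally. All integers $n\geq2$ lie on the second branch. Continuing that branch to $n=1$ would give a vanishing exponent, and so would miss the decay in (\ref{vN}).

We can now compare with (\ref{wen}). The entropy follows the logarithm (\ref{high}) and then tends to a finite limit, with no free constant. The limit is zero, which corresponds to $D=1$, apart from the Kramers term $\ln2$ for $\nu=4$. The approach to this limit is given by (\ref{vN}), whereas (\ref{wen}) approaches its limit as a power of $1/\beta$.

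These results have a definite scope. They are theorems about ensembles, and the identification of black hole microstates with such an ensemble is taken from the literature. The nonrotating sector considered in \cite{Wen} does not have a square-root edge. For that sector, and at finite $S_0$, we obtain the bounds of Theorem \ref{t1} for any ensemble that describes it, but we claim neither Borel summability nor the laws (\ref{vN}). Theorem \ref{t3} concerns $S_n$. The quenched entropy (\ref{quenched}) decays as a power \cite{JM}, and we have not rederived that power from the series.

\appendix

\section{Growth of the multipartite terms}

We use the soft edge form of two theorems of Forrester and Rains \cite{FR}. Points are labelled in decreasing order.
\begin{itemize}
\item The even-labelled points of the union of two independent $\nu=1$ processes form the $\nu=2$ process.
\item The even-labelled points of one $\nu=1$ process, multiplied by $2^{-2/3}$, form the $\nu=4$ process.
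\end{itemize}
All moments of $Z$ are finite by Lemma \ref{lem}(i).

Let $\Pi(t,v)=\prod_i(1+tu_i)$, where $u_i=1-\exp(-ve^{\beta x_i})$ increases with $x_i$. Put $\mu=(1+\ln v)^{3/2}$. We first show that
\begin{equation}\label{Pi}
\av{\Pi(t,v)}\leq Ce^{Ct\mu},\qquad0<t\leq3,\quad v\geq1.
\end{equation}

For $\nu=2$, Hadamard's inequality $\rho_k\leq\prod_a\rho_1(x_a)$ gives $\av\Pi\leq\exp(t\int\rho_1u\,dx)$ for all $t>0$. The integral is at most $C\mu$. Indeed $u\leq\min(1,ve^{\beta x})$, while $\rho_1$ is $O(|x|^{1/2})$ on the left and decays faster than any exponential on the right.

For $\nu=1$, add an independent copy, which only increases $\Pi$. Bound the factor of the first point by $1+t$, and the factor of each later odd-labelled point by that of the point before it. Since $(1+tu)^2\leq1+(2t+t^2)u$, we get
\[
\av{\Pi(t,v)}_{\nu=1}\leq(1+t)\av{\Pi(2t+t^2,v)}_{\nu=2}.
\]
For $\nu=4$ the points are a rescaled subset of the $\nu=1$ points. This proves (\ref{Pi}).

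Let $e_k$ be the $k$th elementary symmetric function of the $u_i$. By (\ref{pN}),
\[
A_k=\frac n{\Gamma(2-n)}\int_0^\infty\frac{dv}{v^{1+n}}\av{e_k}.
\]
For $v\leq1$ we have $e_k\leq e_2e_{k-2}\leq v^2Z^2\,\Pi(1,1)$. The average of $Z^2\Pi(1,1)$ is finite by the Cauchy--Schwarz inequality, because $\Pi(1,1)^2\leq\Pi(3,1)$. Since $n<2$, this range contributes a bound independent of $k$.

For $v\geq1$, use $e_k\leq t^{-k}\Pi(t,v)$ with $t=k/(k+\mu)$. Then $\av{e_k}\leq C^k(1+\mu^k/k^k)$. As $\int_1^\infty\mu^kv^{-1-n}dv\leq C^k\Gamma(\frac32k+1)$, we obtain $A_k\leq C^kk^{k/2}$.

To see the divergence, let $\bar N=\int\rho_1u\,dx$ be the mean number of marked levels. For large $v$ it is at least $c(\ln v)^{3/2}$. Jensen's inequality gives $\av\Pi\geq(1+t)^{\bar N}$, which grows faster than any power of $v$. Hence
\[
\sum_{k\geq2}t^kA_k=\frac n{\Gamma(2-n)}\int_0^\infty\frac{dv}{v^{1+n}}\big(\av\Pi-1-t\bar N\big)=\infty.
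\]

It remains to justify the high temperature facts used for (\ref{high}). For $\nu=2$ they follow from (\ref{gue}). Let a subscript on $Z$ denote the class and a prime the independent copy. The two theorems above give
\[
0\leq Z_1(b)+Z_1'(b)-2Z_2(b)\leq e^{bx_*},\qquad0\leq Z_1(b)-2Z_4(2^{2/3}b)\leq e^{bx_*},
\]
where $x_*$ is the largest point of the two copies. For $b\leq1$ the right side is at most $1+Z_1(1)+Z_1'(1)$, which has finite variance. Thus in every class $z=\beta^{-3/2}/2\sqrt\pi+O(1)$, and the variance of $Z$ is bounded as $\beta\to0$.

\section{Level correlations beyond the edge}

We prove Lemma \ref{lem}. Put $B(x)=\int_x^\infty\Ai(s)\,ds$ and
\begin{align*}
K(x,y)&=\int_0^\infty\Ai(x+s)\Ai(y+s)\,ds,\\
Q_0(x,y)&=\frac12\int_0^\infty\big[B(x+s)\Ai(y+s)-\Ai(x+s)B(y+s)\big]ds.
\end{align*}
For $\nu=2$, $\rho_k=\det K(x_a,x_b)$. For $\nu=1,4$, the standard matrix kernels \cite{TW,Forrester} can be written as
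\begin{equation}\label{pf}
\rho_k={\rm Pf}\begin{pmatrix}Q-\frac\delta2\,{\rm sgn}(y-x)&\partial_yQ\\ \partial_xQ&\partial_x\partial_yQ\end{pmatrix}_{(x,y)=(x_a,x_b)}.
\end{equation}
For $\nu=1$ we have $\delta=1$ and $Q=Q_0+\frac12(B(x)-B(y))$. For $\nu=4$ we have $\delta=0$ and $Q=\frac12Q_0$, before the points are multiplied by $2^{-2/3}$. In particular $\rho_1(x)=Q_y(x,x)$, and for $y>x$
\begin{equation}\label{rho2}
\rho_2=\rho_1(x)\rho_1(y)+Q_xQ_y-(Q-\tfrac\delta2)\,Q_{xy}.
\end{equation}

\emph{Global bound.} Let $h(x)=e^{-\frac23(x^+)^{3/2}}$. The functions $\Ai$, $\Ai'$ and $B$ are bounded by $C(1+|x|)h(x)$. Hence $K$, $Q_0$ and the first and mixed derivatives of $Q_0$ are bounded by $h(x)h(y)$ times powers of $1+|x|$ and $1+|y|$.

For $\nu=2$ and $\nu=4$, each term of $\rho_k$ therefore carries $h(x_a)^2$ for every $a$. For $\nu=4$ the rescaling turns this into $h(x_a)^4$. For $\nu=1$, each term of the Pfaffian has exactly one derivative in each $x_a$. That derivative supplies a factor $h(x_a)$, and all remaining factors are polynomially bounded. This proves (i).

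\emph{Asymptotics.} Let $L\to\infty$, with $x/L$ and $y/L$ in a small complex neighbourhood of a compact interval in $(0,\infty)$. Write $a=\Ai(x)$, $b=\Ai(y)$, $p=\sqrt x$ and $q=\sqrt y$. Uniformly in this region,
\[
\Ai(x)\sim\frac{e^{-\frac23x^{3/2}}}{2\sqrt\pi\,x^{1/4}},\qquad\Ai'(x)\sim-pa,\qquad B(x)\sim\frac ap.
\]
With $s=\tau/\sqrt L$, the ratio $\Ai(x+s)/a$ approaches $e^{-ps}$ and is dominated by $Ce^{-c\tau}$. Dominated convergence gives
\[
K=\frac{ab}{p+q}(1+o(1)),\qquad Q_0=\frac{ab}{2pq}(\theta+o(1)),\qquad\partial_x\partial_yQ_0=\frac{ab}2(\theta+o(1)).
\]
The first derivatives of $Q_0$ are $O(|ab|)$. Let $F=\rho_2/[\rho_1(x)\rho_1(y)]$, continued analytically from $y>x$.

For $\nu=2$ we get $\rho_1\sim a^2/2p$ and $F=1-4pq/(p+q)^2+o(1)=\theta^2+o(1)$.

For $\nu=1$ we have $\rho_1=\frac a2(1+O(|a|))$. In (\ref{rho2}), the first two terms cancel up to $O(|ab|(|a|+|b|))$, and $QQ_{xy}$ obeys the same bound. What remains is $\frac12Q_{xy}=\frac{ab}4(\theta+o(1))$, so $F=\theta+o(1)$.

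For $\nu=4$ write $Q=g(x)g(y)\tilde Q$ with $g(x)=\Ai(x)/2\sqrt x$. Row and column operations in (\ref{pf}) show that $\rho_k$ is $\prod_ag(x_a)^2$ times the same Pfaffian built from $\tilde Q$. Now $\tilde Q\to\theta$, and by Cauchy's formula the derivatives in $x/L$ and $y/L$ converge too. Write $\theta=\tanh\eta$ with $\eta=\frac14\ln(y/x)$, and let primes denote $\eta$ derivatives. Then
\[
\rho_1\sim\frac{g(x)^2}{4x}=\frac{a^2}{16x^2},\qquad F=1+\theta\theta''-\theta'^2+o(1)=\theta^4+o(1).
\]
Inserting the asymptotic form of $\Ai$, and rescaling for $\nu=4$, gives (ii) in all three cases.

\emph{Uniformity near the diagonal.} In each case $F$ is holomorphic and divisible by $(y-x)^\nu$. For $\nu=1$ this follows from (\ref{rho2}) and the antisymmetry of $Q$. For $\nu=2$ it follows from the symmetry of the determinant. For $\nu=4$, (\ref{rho2}) is the limit of
\[
\frac{{\rm Pf}[Q(\zeta_i,\zeta_j)]_{i,j=1}^4}{(\zeta_2-\zeta_1)(\zeta_4-\zeta_3)}
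\]
as $\zeta_1,\zeta_2\to x$ and $\zeta_3,\zeta_4\to y$. The numerator is antisymmetric, hence divisible by all six differences, and four of them tend to $y-x$.

Since $F-\theta^\nu\to0$ uniformly on the complex neighbourhood, the maximum principle shows that $(F-\theta^\nu)/((y-x)/L)^\nu\to0$ on compact subsets. Thus $F/\theta^\nu\to1$ uniformly, which is (iii). $\square$

\end{document}
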